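\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\textnormal{Ch}(R)}
\newcommand{\rmod}{R\textnormal{-Mod}}
\newcommand{\homcomplex}{\mathit{Hom}}

\begin{document}

\title[Stable module categories of a ring]{A short construction of the stable module categories of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo, Gillespie, and Hovey showed that the modules over any ring carry a Gorenstein AC-injective and a Gorenstein AC-projective model structure, whose homotopy categories generalize the stable module category. We give a short proof of their theorem. On the injective side we write down a cogenerating set. On the projective side we choose a basis for a complex of free modules, and use one observation about finite supports to obtain both a cogenerating set and the equivalence of AC-acyclicity with firm acyclicity.
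\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of stable module categories. Over a quasi-Frobenius ring, one divides out the maps that factor through a projective module and obtains a triangulated category. Hovey~\cite{hovey} extended this to Gorenstein rings by means of two Quillen model structures on modules. Bravo, Gillespie, and Hovey~\cite{BGH} then removed every hypothesis on the ring. Their idea was to use absolutely clean and level modules to test the acyclicity of complete resolutions. This leads to the \textbf{Gorenstein AC-injective} and \textbf{Gorenstein AC-projective} modules.

Their main theorem says that, over any ring, the first class consists of the fibrant objects of a cofibrantly generated abelian model structure on modules, and the second consists of the cofibrant objects of another. Both homotopy categories are triangulated, projective and injective modules vanish in both, and over a Gorenstein ring both are the usual stable module category. We reprove all of this as Theorems~\ref{thm-inj} and~\ref{thm-proj} and Proposition~\ref{prop-Gor}.

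The proof in~\cite{BGH} starts with model structures on chain complexes. These are transferred to modules by a comparison of $\Ext$ groups and a lemma on retracts, and cofibrant generation is deduced from a theorem on deconstructible classes. The projective case is the harder one. It uses Kaplansky's theorem and a back-and-forth between two covering lemmas to find small subcomplexes. To pass between tensor products and $\Hom$, it also uses an extension of Neeman's theorem on pure exact complexes~\cite{neeman}, applied to resolutions by double character modules. Later generalizations, such as~\cite{gillespie-duality} and the recent~\cite{estrada-gillespie}, also go through model structures on complexes.

We need none of these tools. In the injective case, take the ring and the small absolutely clean modules, and close this set under syzygies and cosyzygies. We check directly that its right orthogonal is the class of Gorenstein AC-injectives. This provides the explicit cogenerating set, and the description of the trivial modules, that were left open in~\cite[Section~5]{BGH}. In the projective case, we work with a basis of an AC-acyclic complex of free modules. Since absolutely clean modules are closed under products, all cycles supported on one finite set, with any absolutely clean coefficients, bound chains supported on a second finite set. This breaks the complex into countable pieces, and on each piece it lets us solve the equation $f=hd$ by successive approximation. Beyond elementary homological algebra, the two constructions use only the general facts on cotorsion pairs recalled in Section~\ref{sec-prelim}, on which~\cite{BGH} also relies. The model structures on complexes become a by-product, which we record in an appendix.

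Several of the ideas have earlier sources. The closest work on the projective side is that of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Section~4]{saroch-stovicek} on projectively coresolved Gorenstein flat modules, extended to other test classes by Estrada, Iacob, and P\'erez~\cite{EIP}. The strategy of reducing to a countable Mittag-Leffler argument is found there, carried out with definable classes and relative Mittag-Leffler modules. Our contribution is that, once a basis is chosen, three elementary lemmas replace that theory. Getting uniformity from a product is a device that goes back to Chase~\cite{chase}. Our injective argument adapts the familiar way of building complete injective resolutions over a Gorenstein ring~\cite{enochs-jenda,EEG}; for an argument of the dual kind over any ring, see Cort\'es-Izurdiaga and \v{S}aroch~\cite[Section~3]{cortes-saroch}. The splicing step in the proof of Theorem~\ref{thm-proj} is Gillespie's~\cite{gillespie-recollement}.

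We fix a ring $R$ with unity and put $\kappa=\max(|R|,\aleph_0)$. Modules are left modules unless we say otherwise, and $N^+=\Hom_{\Z}(N,\mathbb{Q}/\Z)$. Differentials lower degree, and $Z_nX$ denotes the cycles of $X$ in degree $n$. The complex $D^nN$ is the identity map of $N$, placed in degrees $n$ and $n-1$.

\section{Absolutely clean modules, level modules, and cotorsion pairs}\label{sec-prelim}

In this section we prove the few properties of absolutely clean modules that we need, and then state the general results that we quote.

A \textbf{transfinite extension} of objects of a class $\class{S}$ is the union of a well-ordered chain $(N_\alpha)$, starting at $0$ and continuous at limit ordinals, with each $N_{\alpha+1}/N_\alpha$ isomorphic to an object of $\class{S}$. A class is \textbf{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences.

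\begin{definition}
A module has \textbf{type $FP_\infty$} if it admits a resolution by finitely generated projectives. A module $A$ is \textbf{absolutely clean} if $\Ext^1(M,A)=0$ whenever $M$ has type $FP_\infty$. A module $L$ is \textbf{level} if $\Tor_1(M,L)=0$ whenever the right module $M$ has type $FP_\infty$.
\end{definition}

The same terms apply with the sides exchanged. Clearly injective modules are absolutely clean and projective modules are level. The next lemma is from~\cite[Section~2]{BGH}, and we include the proof.

\begin{lemma}\label{lem-clean}
The following hold over any ring.
\begin{enumerate}
\item Absolutely clean modules are closed under extensions, products, direct sums, direct limits, cokernels of monomorphisms, and pure submodules.
\item If $L$ is level, then $L^+$ is absolutely clean. If $A$ is an absolutely clean right module, then $A^+$ is level.
\item Every absolutely clean module is a transfinite extension of absolutely clean modules of cardinality at most $\kappa$.
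\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a resolution of $M$ by finitely generated projectives, and let $A$ be absolutely clean.

(1) The functor $\Hom(Q,-)$ preserves products, sums, and direct limits, so $\Ext^1(M,-)$ does too. The kernel of $Q_0\to M$ has type $FP_\infty$, so $\Ext^2(M,A)=0$. The long exact sequence now handles extensions and cokernels. If $A'\subseteq A$ is pure, then $\Hom(M,A)\to\Hom(M,A/A')$ is onto, so $\Ext^1(M,A')$ embeds in $\Ext^1(M,A)=0$.

(2) Let $M$ be a right module, and take homology in the isomorphisms $(Q\otimes L)^+\cong\Hom(Q,L^+)$ and $\Hom(Q,A)^+\cong Q\otimes A^+$.

(3) A nonzero module $N$ has a nonzero pure submodule of cardinality at most $\kappa$. Indeed, start with a nonzero cyclic submodule, adjoin one solution of each finite linear system that has constants in it and is solvable in $N$, and repeat countably many times. Now build a continuous chain in $A$ by choosing $A_{\alpha+1}/A_\alpha$ to be such a submodule of $A/A_\alpha$, until $A_\alpha=A$. By (1) and induction, $A_\alpha$, $A/A_\alpha$, and $A_{\alpha+1}/A_\alpha$ are all absolutely clean.
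\end{proof}

We write $\class{S}^\perp$ and ${}^\perp\class{S}$ for the right and left orthogonals of $\class{S}$ with respect to $\Ext^1$. The \textbf{cotorsion pair cogenerated by} $\class{S}$ is $({}^\perp(\class{S}^\perp),\class{S}^\perp)$. A cotorsion pair $(\class{C},\class{F})$ is \textbf{complete} if each object $M$ fits into exact sequences $0\to M\to F\to C\to0$ and $0\to F'\to C'\to M\to0$ with $C,C'\in\class{C}$ and $F,F'\in\class{F}$.

The two results below hold both in $\rmod$ and in the category $\ch$ of chain complexes. Outside the appendix we use them only for modules. The first is due to Eklof and Trlifaj; see~\cite{eklof-trlifaj}, \cite[Chapter~6]{gobel-trlifaj}, and \cite[Section~2]{saorin-stovicek}.

\begin{theorem}\label{thm-ET}
Let $\class{S}$ be a set of objects.
\begin{enumerate}
\item \textup{(Eklof's lemma)} Every summand of a transfinite extension of objects of $\class{S}$ lies in ${}^\perp(\class{S}^\perp)$.
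\item The cotorsion pair cogenerated by $\class{S}$ is complete. If $\class{S}$ contains a generator, then every object of ${}^\perp(\class{S}^\perp)$ is a summand as in \textup{(1)}.
\end{enumerate}
\end{theorem}

The second is a special case of Hovey's correspondence~\cite[Theorem~2.2 and Section~6]{hovey}, together with the standard description of the homotopy category; see~\cite[Section~1]{becker} and~\cite{gillespie-hereditary}.

\begin{theorem}\label{thm-Hovey}
Let $\class{W}$ be a thick class.
\begin{enumerate}
\item Suppose $(\class{W},\class{F})$ is a cotorsion pair cogenerated by a set, and $\class{W}\cap\class{F}$ is the class of injectives. Then there is a cofibrantly generated abelian model structure with all objects cofibrant, fibrant objects $\class{F}$, and trivial objects $\class{W}$. Its homotopy category is equivalent to $\class{F}$ modulo the maps that factor through an injective.
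\item Suppose $(\class{C},\class{W})$ is a cotorsion pair cogenerated by a set, and $\class{C}\cap\class{W}$ is the class of projectives. Then there is a cofibrantly generated abelian model structure with all objects fibrant, cofibrant objects $\class{C}$, and trivial objects $\class{W}$. Its homotopy category is equivalent to $\class{C}$ modulo the maps that factor through a projective.
\end{enumerate}
In both cases the homotopy category is triangulated. The canonical functor $\gamma$ to it takes short exact sequences to exact triangles and has kernel $\class{W}$.
\end{theorem}

The other formal properties of $\gamma$ follow at once. It preserves coproducts in case~(1), where all objects are cofibrant, and products in case~(2). It is also universal among exact functors to triangulated categories that kill $\class{W}$, because such a functor inverts trivial cofibrations and trivial fibrations, and hence all weak equivalences.

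\section{The Gorenstein AC-injective model structure}\label{sec-inj}

In this section we construct the injective model structure by exhibiting a cogenerating set.

\begin{definition}
A complex of injectives $X$ is \textbf{AC-acyclic} if $\Hom(A,X)$ is exact for every absolutely clean $A$. A module is \textbf{Gorenstein AC-injective} if it is isomorphic to $Z_0X$ for an exact AC-acyclic complex of injectives $X$. We denote the class of these modules by $\GI$, and put $\class{W}={}^\perp\GI$.
\end{definition}

For any exact complex of injectives $X$, the sequence $0\to Z_nX\to X_n\to Z_{n-1}X\to0$ gives
\begin{equation}\label{eq-ext}
\Ext^1(N,Z_nX)\cong H_{n-1}\Hom(N,X).
\end{equation}

\begin{lemma}\label{lem-W}
The class $\class{W}$ is thick and contains all projective and all absolutely clean modules.
\end{lemma}

\begin{proof}
By~\eqref{eq-ext}, $N\in\class{W}$ if and only if $\Hom(N,X)$ is exact for every exact AC-acyclic complex of injectives $X$. Projective and absolutely clean modules satisfy this condition. It defines a thick class because $\Hom(-,X)$ takes short exact sequences of modules to short exact sequences of complexes.
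\end{proof}

For a module $N$, let $\Omega N$ be the kernel of the canonical surjection $R^{(N)}\to N$, let $E(N)$ be an injective envelope, and put $\Sigma N=E(N)/N$. Take $R$ together with one copy of each absolutely clean module of cardinality at most $\kappa$. Let $\class{S}$ be the set of modules obtained from these by applying $\Omega$ and $\Sigma$ finitely many times, in any order.

\begin{proposition}\label{prop-S}
For any ring $R$, we have $\GI=\class{S}^\perp$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem-W} gives $\class{S}\subseteq\class{W}$, so $\GI\subseteq\class{S}^\perp$. For the converse, Lemma~\ref{lem-clean}(3) and Eklof's lemma show that
\begin{equation}\label{eq-clean}
\Ext^1(A,M)=0\quad\text{for $A$ absolutely clean and $M\in\class{S}^\perp$.}
\end{equation}
It is enough to find, for each $M\in\class{S}^\perp$, exact sequences
\[
0\to M\to I\to M''\to0\qquad\text{and}\qquad 0\to M'\to J\to M\to0
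\]
with $I,J$ injective and $M',M''\in\class{S}^\perp$. Iterating and splicing then gives an exact complex of injectives with $Z_0=M$ and all cycles in $\class{S}^\perp$. This complex is AC-acyclic by~\eqref{eq-ext} and~\eqref{eq-clean}.

For the first sequence take $I=E(M)$. If $N\in\class{S}$, then
\[
\Ext^1(N,\Sigma M)\cong\Ext^2(N,M)\cong\Ext^1(\Omega N,M)=0.
\]

For the second, note that each map $f\colon N\to M$ with $N\in\class{S}$ extends to $E(N)$, since $\Ext^1(\Sigma N,M)=0$. Together these extensions give a map
\[
A=\bigoplus_{(N,f)}E(N)\longrightarrow M.
\]
By Lemma~\ref{lem-clean}(1), both $A$ and $E(A)/A$ are absolutely clean. So by~\eqref{eq-clean} this map extends to $p\colon J\to M$, where $J=E(A)$. By construction $\Hom(N,p)$ is onto for every $N\in\class{S}$. The case $N=R$ shows that $p$ is onto. Since $\Ext^1(N,J)=0$, it also follows that $\Ext^1(N,\ker p)=0$ for every $N\in\class{S}$.
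\end{proof}

\begin{theorem}\label{thm-inj}
For any ring $R$, the pair $(\class{W},\GI)$ is a cotorsion pair cogenerated by $\class{S}$. It defines a cofibrantly generated abelian model structure on $\rmod$ with all modules cofibrant and with $\GI$ as the fibrant objects. The homotopy category is triangulated, and is equivalent to $\GI$ modulo the maps that factor through an injective. The exact functor $\gamma$ kills all projective and all absolutely clean modules, and in particular all injective modules.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-W}, Proposition~\ref{prop-S}, and Theorem~\ref{thm-Hovey}(1), we need only identify $\class{W}\cap\GI$. Injective modules lie in $\class{W}$ and in $\class{S}^\perp$. Conversely, suppose $M=Z_0X$ lies in $\class{W}$, where $X$ is an exact AC-acyclic complex of injectives. Then $0\to Z_1X\to X_1\to M\to0$ splits, so $M$ is injective.
\end{proof}

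The set $\class{S}$ also tells us which modules are trivial. This is not needed later; for a related minimality property, see~\cite{estrada-gillespie}.

\begin{corollary}
The class $\class{W}$ is the smallest thick class that is closed under direct limits and contains the projective and the absolutely clean modules.
\end{corollary}

\begin{proof}
Such a class contains $\class{S}$ and is closed under transfinite extensions, so it contains $\class{W}$ by Theorem~\ref{thm-ET}(2). On the other hand, the left half of a cotorsion pair as in Theorem~\ref{thm-Hovey}(1) is always closed under direct limits~\cite[Section~3]{gillespie-ding}.
\end{proof}

\section{The Gorenstein AC-projective model structure}\label{sec-proj}

We now turn to the projective case. It rests on one theorem about complexes, which we state here and prove in the next section.

\begin{definition}
A complex of projectives $P$ is \textbf{firmly acyclic} if $\Hom(P,L)$ is exact for every level $L$. It is \textbf{AC-acyclic} if $A\otimes P$ is exact for every absolutely clean right module $A$. A module is \textbf{Gorenstein AC-projective} if it is isomorphic to $Z_0P$ for an exact firmly acyclic complex of projectives $P$. We denote the class of these modules by $\GP$, and put $\class{V}=\GP^\perp$.
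\end{definition}

By a \textbf{basis} of a complex of free modules we mean the disjoint union of bases of its terms.

\begin{theorem}\label{thm-free}
Let $P$ be a complex of projectives over any ring $R$.
\begin{enumerate}
\item The complex $P$ is firmly acyclic if and only if it is AC-acyclic.
\item If $P$ is exact and AC-acyclic, then it is a summand of a transfinite extension of exact AC-acyclic complexes of free modules, each with a basis of cardinality at most $\kappa$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-V}
The class $\class{V}$ is thick and contains all injective and all level modules.
\end{lemma}

\begin{proof}
For an exact complex of projectives $P$, the group $\Ext^1(Z_{n-1}P,N)$ is the cohomology of $\Hom(P,N)$ at $\Hom(P_{n+1},N)$. So $N\in\class{V}$ if and only if $\Hom(P,N)$ is exact for every exact firmly acyclic $P$. Now argue as in Lemma~\ref{lem-W}.
\end{proof}

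\begin{theorem}\label{thm-proj}
For any ring $R$, the pair $(\GP,\class{V})$ is a cotorsion pair, cogenerated by the modules in $\GP$ of cardinality at most $\kappa$. It defines a cofibrantly generated abelian model structure on $\rmod$ with all modules fibrant and with $\GP$ as the cofibrant objects. The homotopy category is triangulated, and is equivalent to $\GP$ modulo the maps that factor through a projective. The exact functor $\gamma$ kills all injective and all level modules, and in particular all projective modules.
\end{theorem}

\begin{proof}
Let the set $\class{T}$ consist of one copy of each module in $\GP$ of cardinality at most $\kappa$. The functor $Z_0$ preserves unions of chains and short exact sequences of exact complexes. So by Theorem~\ref{thm-free}, every module in $\GP$ is a summand of a transfinite extension of modules in $\class{T}$. Eklof's lemma gives $\class{T}^\perp=\class{V}$. Thus, with $\class{C}={}^\perp\class{V}$, the cotorsion pair $(\class{C},\class{V})$ is cogenerated by $\class{T}$ and is complete.

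Projective modules lie in $\class{C}\cap\class{V}$. Conversely, if $N\in\class{C}\cap\class{V}$, then $\Omega N\in\class{V}$ by Lemma~\ref{lem-V}, so $R^{(N)}\to N$ splits and $N$ is projective.

Clearly $\GP\subseteq\class{C}$. Now let $M\in\class{C}$. For $N\in\class{V}$ we have $\Sigma N\in\class{V}$, so $\Ext^1(\Omega M,N)\cong\Ext^1(M,\Sigma N)=0$. Hence $\Omega M\in\class{C}$. Completeness gives an exact sequence
\[
0\to M\to Q\to M''\to0
\]
with $Q\in\class{V}$ and $M''\in\class{C}$. Then $Q\in\class{C}\cap\class{V}$, so $Q$ is projective. Iterating in both directions, we get an exact complex of projectives with $Z_0=M$ and all cycles in $\class{C}$. It is firmly acyclic because level modules lie in $\class{V}$. Therefore $\class{C}=\GP$, and Theorem~\ref{thm-Hovey}(2) applies.
\end{proof}

It remains to compare the two model structures with the classical ones. Here a \textbf{Gorenstein} ring is a two-sided Noetherian ring whose injective dimension over itself is finite on both sides.

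\begin{proposition}\label{prop-Gor}
The identity is a left Quillen functor from the model structure of Theorem~\ref{thm-proj} to that of Theorem~\ref{thm-inj}. If $R$ is Gorenstein, and in particular if it is quasi-Frobenius, then this is a Quillen equivalence and both homotopy categories are the usual stable module category.
\end{proposition}

\begin{proof}
Cofibrations in the first structure are monomorphisms, and the trivial ones have projective cokernel. Since projectives lie in $\class{W}$, the first claim follows.

Let $R$ be Gorenstein. Finitely generated modules have type $FP_\infty$, so absolutely clean means injective and level means flat. Flat modules have finite projective dimension~\cite[Section~9.1]{enochs-jenda}, so firm acyclicity can be tested on projective modules. Hence $\GI$ and $\GP$ are the ordinary Gorenstein injective and Gorenstein projective modules. Our model structures are therefore the two that define the stable module category in~\cite[Theorem~8.6]{hovey}. In both of these the trivial modules are those of finite projective dimension, so the weak equivalences agree.
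\end{proof}

\section{Complexes of free modules}\label{sec-free}

In this section we prove Theorem~\ref{thm-free}. Let $P$ be a complex of free modules with basis $B$. We regard $P$ as the single free module $\bigoplus_nP_n$, with an endomorphism $d$ of square zero. Then $\Hom(P,L)$ is exact precisely when every homomorphism $f\colon P\to L$ with $fd=0$ has the form $hd$.

For a right module $A$, each element of $A\otimes P$ is uniquely a finite sum $\sum_{b\in B}a_b\otimes b$, and so has a finite support in $B$. Given $F,G\subseteq B$, we say that \textbf{$G$ fills $F$ over $A$} if every cycle of $A\otimes P$ supported in $F$ is the boundary of an element supported in $G$. This stays true if $G$ is enlarged.

\begin{lemma}\label{lem-fill}
If $P$ is AC-acyclic, then for each finite $F\subseteq B$ there is a single finite $G\subseteq B$ that fills $F$ over every absolutely clean right module.
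\end{lemma}

\begin{proof}
Suppose not. For each finite $G$, choose an absolutely clean $A_G$ and a cycle $z_G\in A_G\otimes P$, supported in $F$, that bounds no element supported in $G$. Since $F$ is finite, the $z_G$ are the components of one cycle $z\in(\prod_GA_G)\otimes P$. The product is absolutely clean, so $z=dw$ for some $w$. Let $G$ be the support of $w$. Projecting to $A_G$ contradicts the choice of $z_G$.
\end{proof}

\begin{lemma}\label{lem-filter}
Let $P$ be an AC-acyclic complex of free modules.
\begin{enumerate}
\item The complex $P$ is a transfinite extension of AC-acyclic complexes of free modules with countable bases.
\item If $P$ is also exact, then it is a transfinite extension of exact AC-acyclic complexes of free modules with bases of cardinality at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts at once. For (1), let $\class{A}$ be the class of absolutely clean right modules and let $\lambda=\aleph_0$. For (2), add $R$ to $\class{A}$ and let $\lambda=\kappa$. Call a complex of free modules \emph{good} if its tensor product with each $A\in\class{A}$ is exact.

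Let $P$ be nonzero and good. Each finite $F\subseteq B$ is filled, over all $A\in\class{A}$, by a set $\varphi(F)$ of cardinality at most $\lambda$. This follows from Lemma~\ref{lem-fill} and, for $A=R$ in part~(2), from the fact that at most $\kappa$ elements of $P$ are supported in $F$. Enlarge $\varphi(F)$ to contain the support of $db$ for each $b\in F$. Starting from one basis element and closing under $\varphi$ in countably many steps, we get a nonempty $C\subseteq B$ with $|C|\le\lambda$ and with $\varphi(F)\subseteq C$ for all finite $F\subseteq C$. The span of $C$ is a subcomplex, and it is good because every cycle has finite support.

Good complexes are closed under unions of chains spanned by subsets of $B$, and they have the two-out-of-three property for degreewise split exact sequences. So we can build a continuous chain of good subcomplexes $P_\alpha$, spanned by subsets of $B$, by applying the previous paragraph to $P/P_\alpha$ to obtain $P_{\alpha+1}/P_\alpha$. We stop when $P_\alpha=P$.
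\end{proof}

\begin{lemma}\label{lem-countable}
An AC-acyclic complex of free modules with a countable basis is firmly acyclic.
\end{lemma}

\begin{proof}
Let $P$ be the complex and let $L$ be level, so that $L^+$ is absolutely clean. We first prove a local statement.
\begin{itemize}
\item[$(*)$] Suppose $F$ is finite and $G$ fills $F$ over $L^+$. If $g\colon P\to L$ satisfies $gd=0$ on $G$, then there is an $h\colon P\to L$ with $g=hd$ on $F$.
\end{itemize}
Pair $L^+\otimes P$ with homomorphisms $P\to L$ by $\langle\chi\otimes x,h\rangle=\chi(h(x))$, so that $\langle dz,h\rangle=\langle z,hd\rangle$. The restrictions $(hd)|_F$ form a subgroup of $L^F$. If $g|_F$ is not in it, some character of $L^F$ vanishes on this subgroup but not on $g|_F$. As $F$ is finite, this character is an element $z\in L^+\otimes P$ supported in $F$, with $\langle z,g\rangle\ne0$ and $\langle dz,h\rangle=0$ for all $h$. The values of $h$ on $B$ are arbitrary, so $dz=0$. Hence $z=dw$ with $w$ supported in $G$, and $\langle z,g\rangle=\langle w,gd\rangle=0$. This contradiction proves $(*)$.

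By Lemma~\ref{lem-fill}, we can write $B$ as a union of finite sets $F_0\subseteq F_1\subseteq\cdots$ such that $F_{n+1}$ fills $F_n$ over $L^+$. Let $f\colon P\to L$ satisfy $fd=0$. By $(*)$ there are maps $h_n\colon P\to L$ with $h_nd=f$ on $F_{n+1}$. Then $(h_{n+1}-h_n)d=0$ on $F_{n+1}$, so $(*)$ gives a map $k$ with $h_{n+1}-h_n=kd$ on $F_n$. Replacing $h_{n+1}$ by $h_{n+1}-kd$ does not change $h_{n+1}d$. Doing this for $n=0,1,\dots$ in turn, we arrange that $h_{n+1}=h_n$ on $F_n$ for all $n$.

The sequence $h_n$ is now eventually constant on each basis element, and hence on each element of $P$. Its eventual value is a homomorphism $h$ with $hd=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
We first reduce to free modules in the usual way, as in~\cite[Appendix~A]{BGH}. By Eilenberg's swindle there are free modules $Q_n$ with $P_n\oplus Q_n$ free. Adding the contractible complex $\bigoplus_nD^nQ_n$ to $P$ makes every term free and affects none of the exactness conditions. So we may assume that $P$ is a complex of free modules. Part~(2) is then Lemma~\ref{lem-filter}(2).

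If $P$ is firmly acyclic and $A$ is absolutely clean, then $(A\otimes P)^+\cong\Hom(P,A^+)$ is exact by Lemma~\ref{lem-clean}(2). Hence $A\otimes P$ is exact.

Conversely, let $P$ be AC-acyclic, with a chain $(P_\alpha)$ as in Lemma~\ref{lem-filter}(1). Let $L$ be level and let $f\colon P\to L$ satisfy $fd=0$. We construct compatible maps $h_\alpha\colon P_\alpha\to L$ with $h_\alpha d=f$ on $P_\alpha$, taking unions at limit ordinals. Given $h_\alpha$, extend it to a homomorphism $h\colon P_{\alpha+1}\to L$, which is possible since $P_{\alpha+1}/P_\alpha$ is free. Then $f-hd$ vanishes on $P_\alpha$, and $(f-hd)d=0$. By Lemma~\ref{lem-countable} applied to $P_{\alpha+1}/P_\alpha$, we have $f-hd=kd$ on $P_{\alpha+1}$ for some $k$ vanishing on $P_\alpha$. Put $h_{\alpha+1}=h+k$. The union of the $h_\alpha$ solves $hd=f$ on all of $P$.
\end{proof}

This completes the proof of the main theorem.

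\appendix
\section{Model structures on $\ch$}

In~\cite{BGH} the two stable module categories are also described by means of complexes. Nothing above depends on that description, but it follows quickly from what we have proved. Let $\class{X}$ be the class of exact AC-acyclic complexes of injectives, and let $\class{P}$ be the class of exact firmly acyclic complexes of projectives. Write $S^nN$ for the module $N$ placed in degree $n$.

\begin{theorem}
For any ring $R$, the category $\ch$ has two cofibrantly generated abelian model structures as follows. In the first, all objects are cofibrant and $\class{X}$ is the class of fibrant objects. In the second, all objects are fibrant and $\class{P}$ is the class of cofibrant objects. Their homotopy categories are the chain homotopy categories of $\class{X}$ and $\class{P}$. The functor $S^0$ is a left Quillen equivalence from the model structure of Theorem~\ref{thm-inj} to the first, and a right Quillen equivalence from that of Theorem~\ref{thm-proj} to the second.
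\end{theorem}

\begin{proof}
If $X$ is degreewise injective or $Y$ is degreewise projective, then extensions of $Y$ by $X$ split degreewise. So $\Ext^1_{\ch}(Y,X)\cong H_{-1}\homcomplex(Y,X)$, where $\homcomplex$ is the total Hom complex. Thus ${}^\perp\class{X}$ consists of the $Y$ with $\homcomplex(Y,X)$ exact for all $X\in\class{X}$. This class is thick, and it contains $S^0N$ for $N\in\class{W}$. It meets $\class{X}$ in the contractible complexes of injectives, which are the injective objects of $\ch$. The dual statements hold for $\class{P}^\perp$ and $\class{V}$.

Next we find cogenerating sets. We have $\Ext^1_{\ch}(D^nN,X)\cong\Ext^1(N,X_n)$. So Baer's criterion, \eqref{eq-ext}, and Proposition~\ref{prop-S} show that $\class{X}$ is the right orthogonal of the complexes $D^n(R/\mathfrak{a})$ and $S^nN$, where $n\in\Z$, $\mathfrak{a}$ is a left ideal, and $N\in\class{S}$. The class $\class{P}$ is closed under summands. It is also closed under transfinite extensions, by Theorem~\ref{thm-free}(1), since these split degreewise and so are preserved by tensor products. By Theorems~\ref{thm-free}(2) and~\ref{thm-ET}, $(\class{P},\class{P}^\perp)$ is the cotorsion pair cogenerated by the complexes of free modules in $\class{P}$ with bases of cardinality at most $\kappa$; these include the generator $\bigoplus_nD^nR$.

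Theorem~\ref{thm-Hovey} now gives both model structures. It also gives their homotopy categories, since a map in $\class{X}$ is null-homotopic exactly when it factors through a contractible complex of injectives, and dually for $\class{P}$.

The functor $S^0$ is exact and preserves trivial objects. So it is left Quillen in the first case, with right adjoint $Z_0$, and right Quillen in the second, with left adjoint $Y\mapsto Y_0/dY_1$. In the first case the derived adjoint is the functor $Z_0$ from $\class{X}$ modulo homotopy to $\GI$ modulo injectives, which is essentially surjective by definition.

Let $X,Y\in\class{X}$. A map $Z_0X\to Z_0Y$ extends to a chain map: in degrees $n\le0$ because $X$ is exact and $Y_n$ is injective, and in degrees $n>0$ because $\Hom(X_n,Y)$ is exact. Now suppose $\phi\colon X\to Y$ is a chain map and $Z_0\phi$ factors through an injective $I$. Extend $Z_0X\to I$ to $X_0$, and lift $I\to Z_0Y$ to $Y_1$. The composite $s_0\colon X_0\to Y_1$ satisfies $ds_0=\phi_0$ on $Z_0X$. For the same two reasons as before, it extends downward and upward to a null-homotopy of $\phi$. So the derived adjoint is an equivalence. The second case is dual, using that projective modules are level.
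\end{proof}

\begin{thebibliography}{99}

\bibitem{becker}
H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{BGH}
D.~Bravo, J.~Gillespie, and M.~Hovey, \emph{The stable module category of a general ring}, arXiv:1405.5768.

\bibitem{chase}
S.~U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem{cortes-saroch}
M.~Cort\'es-Izurdiaga and J.~\v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{eklof-trlifaj}
P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{EEG}
E.~Enochs, S.~Estrada, and J.~R. Garc\'{\i}a Rozas, \emph{Gorenstein categories and Tate cohomology on projective schemes}, arXiv:0711.1181.

\bibitem{enochs-jenda}
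E.~Enochs and O.~Jenda, \emph{Relative homological algebra}, de Gruyter, Berlin, 2000.

\bibitem{estrada-gillespie}
S.~Estrada and J.~Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.

\bibitem{EIP}
S.~Estrada, A.~Iacob, and M.~A. P\'erez, \emph{Model structures and relative Gorenstein flat modules and chain complexes}, arXiv:1709.00658.

\bibitem{gillespie-recollement}
J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911.

\bibitem{gillespie-hereditary}
J.~Gillespie, \emph{Hereditary abelian model categories}, Bull. London Math. Soc. \textbf{48} (2016), 895--922.

\bibitem{gillespie-ding}
J.~Gillespie, \emph{On Ding injective, Ding projective and Ding flat modules and complexes}, Rocky Mountain J. Math. \textbf{47} (2017), 2641--2673.

\bibitem{gillespie-duality}
J.~Gillespie, \emph{Duality pairs and stable module categories}, arXiv:1710.09906.

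\bibitem{gobel-trlifaj}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{hovey}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{neeman}
A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{saorin-stovicek}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

\bibitem{saroch-stovicek}
J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\end{thebibliography}

\end{document}
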